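\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title[Optimal shapes via second moments]{Optimal shapes for nonlocal anisotropic energies via second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a result of Cristoferi, Mora and Scardia on sets of given mass that minimise an anisotropic Coulomb repulsion plus a quadratic attraction, in dimensions two and three. When the repulsive kernel has positive Fourier transform, minimisers exist precisely from a critical mass onwards. They are ellipsoids, unique up to translations, and they become round for large mass. When the transform is just nonnegative the same is true, except that the critical mass may be zero. The proof compares an arbitrary set with the ellipsoid having the same covariance matrix. This ellipsoid has at least the volume of the set and at most its normalised energy, so that only a strictly convex problem on matrices remains.
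\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine, by a direct comparison argument, the minimisers of the energy
\begin{equation}\label{energy}
\I(\Omega)=\int_\Omega\int_\Omega\Big(W(x-z)+\frac12|x-z|^2\Big)\,dx\,dz
\end{equation}
in the class $\mathcal A_m$ of measurable sets $\Omega\subset\R^d$ with $|\Omega|=m$. Here $m>0$, $d\in\{2,3\}$, and sets that differ by a null set are identified. The repulsive potential is given by $W(0)=+\infty$ and, away from the origin, by
\begin{equation}\label{potential}
W(x)=\begin{cases}
-\log|x|+\kappa(x/|x|)&\text{if }d=2,\\[2pt]
|x|^{-1}\kappa(x/|x|)&\text{if }d=3.
\end{cases}
\end{equation}

\begin{assumption}\label{ass}
The function $\kappa:\Sph^{d-1}\to\R$ is even and continuous, and it is strictly positive if $d=3$. The Fourier transform $\widehat W$, which is homogeneous of degree $-2$ on $\R^d\setminus\{0\}$, is continuous there. That is,
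$$
\widehat W(\xi)=|\xi|^{-2}\,\Psi(\xi/|\xi|)\quad\text{for }\xi\ne0,\qquad\text{with }\Psi\in C(\Sph^{d-1}).
$$
\end{assumption}

The two theorems below are due to Cristoferi, Mora and Scardia \cite{CMS}; our contribution is a simpler proof. The first one concerns non-degenerate potentials.

\begin{theorem}\label{thm1}
Let $W$ in \eqref{potential} satisfy Assumption~\ref{ass}, with $\Psi>0$. There is a number $m^*>0$ with the following properties. If $m<m^*$, the infimum of $\I$ on $\mathcal A_m$ is not attained. If $m\ge m^*$, it is attained by a $d$-dimensional ellipsoid and by its translates, and by no other set. The ratio of any two semi-axes of this ellipsoid tends to $1$ as $m\to+\infty$.
\end{theorem}

If $\Psi$ is allowed to vanish, the range of non-existence may be empty.

\begin{theorem}\label{thm2}
Let $W$ in \eqref{potential} satisfy Assumption~\ref{ass}, with $\Psi\ge0$. Either the conclusion of Theorem~\ref{thm1} holds, or for all $m>0$ the minimisers of $\I$ on $\mathcal A_m$ are exactly the translates of a $d$-dimensional ellipsoid. In both cases the ratio of any two semi-axes tends to $1$ as $m\to+\infty$.
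\end{theorem}

\subsection{Motivation and comparison with earlier work}
For constant $\kappa$ the problem was solved by Burchard, Choksi and Topaloglu \cite{BCT}, and the optimal sets are balls. For anisotropic potentials the energy was first studied on probability measures. Its minimisers in that class were characterised by Carrillo and Shu \cite{CS2,CS3}, by Mateu, Mora, Rondi, Scardia and Verdera \cite{MMRSV}, and by Mora \cite{Mora}; see \cite{FMMRSV} for an extension to Riesz kernels. In all these anisotropic results the minimiser is found by solving the Euler--Lagrange conditions.

The proof of Theorems~\ref{thm1} and~\ref{thm2} in \cite{CMS}, which is the only one we know of, builds on that theory. The problem is relaxed to densities with values in $[0,1]$, for which one establishes existence, compact support and uniqueness of minimisers, and their characterisation by Euler--Lagrange conditions. These conditions are verified for an ellipsoid by means of formulas for its interior and exterior potential, which come from integrals of Bessel functions, and of the Karush--Kuhn--Tucker conditions for a problem on matrices. The threshold $m^*$ is supplied by the solution of the problem on measures.

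We keep the problem on matrices and dispense with all the other steps. In particular, we use no result from the papers just mentioned. The tools we need are basic properties of the Fourier transform and elementary convexity.

\subsection{Method of proof}
Given a set $\Omega$, let $E$ be the ellipsoid such that the uniform probability measures on $\Omega$ and on $E$ have the same barycentre and covariance. This is the \emph{Legendre ellipsoid} of $\Omega$. We show that
\begin{equation}\label{idea}
|E|\ge|\Omega|\qquad\text{and}\qquad\frac{\I(E)}{|E|^2}\le\frac{\I(\Omega)}{|\Omega|^2}.
\end{equation}
The first inequality is classical (see, e.g., \cite{MP}). In the second one the attractive terms are equal. The repulsive term is a superposition, with weight $\Psi\ge0$, of energies of one-dimensional marginals, and each marginal of an ellipsoid has the least energy among densities with its variance. Thus $E$ does at least as well as $\Omega$ in every direction separately.

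By \eqref{idea} it suffices to minimise $\I(E)/|E|^2$ among ellipsoids with $|E|\ge m$, which is a strictly convex problem in finite dimension. If its solution has volume $m$, it is the optimal set. If it has larger volume, the infimum is approached by finely distributed subsets of it, and is not attained.

Several ingredients are borrowed. The decomposition into one-dimensional interactions was introduced for these energies in \cite{CS2,CS3}, and \cite{CS2} also uses analyticity to handle a degenerate $\Psi$. The optimality of the marginals is the known extremal property of the semicircle law for $d=2$ (see \cite{ST}) and of the parabolic density for $d=3$ (Hodges and Lehmann \cite{HL}). The problem on matrices, its interpretation as the energy of ellipsoids, and the comparison with a ball for large mass come from \cite{CMS}. The approximation of densities by sets is used in \cite{BCT}. We prove all that we need of these facts. What is new, to our knowledge, is the second inequality in \eqref{idea} and its combination with the first.

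\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains three lemmas, on the volume of the Legendre ellipsoid, on one-dimensional energies, and on the decomposition of the repulsion. The theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:further} adds two remarks on the critical mass, which play no role in the proofs.

\section{Preliminary results}\label{sec:prelim}

From now on Assumption~\ref{ass} holds and $\Psi\ge0$. The function $\Psi$ is even, and the relatively open set
$$
G:=\{y\in\Sph^{d-1}:\ \Psi(y)>0\}
$$
is nonempty, since otherwise $\widehat W$ would be supported at the origin and $W$ would be a polynomial. We write $dy$ for the surface measure on $\Sph^{d-1}$ and $B$ for the closed unit ball. The Fourier transform on $\R^n$ is $\widehat\varphi(\xi)=(2\pi)^{-n/2}\int\varphi(x)e^{-i\xi\cdot x}\,dx$.

\subsection{Densities and marginals}
Let $\mathcal D$ be the class of bounded probability densities on $\R^d$ with finite second moment and barycentre $0$, and let $\mathbb M_+$ be the set of symmetric positive definite $d\times d$ matrices. For $\rho\in\mathcal D$ we define
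$$
M_\rho:=(d+2)\int x\otimes x\,\rho(x)\,dx\in\mathbb M_+,\qquad
\mathcal W(\rho):=\iint W(x-z)\rho(x)\rho(z)\,dx\,dz,
$$
where the integrals converge absolutely, and
\begin{equation}\label{split}
\I(\rho):=\mathcal W(\rho)+\frac12\iint|x-z|^2\rho(x)\rho(z)\,dx\,dz=\mathcal W(\rho)+\frac{\tr M_\rho}{d+2}.
\end{equation}
We call $\Omega\in\mathcal A_m$ \emph{centred} if $\rho=\chi_\Omega/m$ belongs to $\mathcal D$. In this case $\I(\Omega)=m^2\I(\rho)$, and we write $M_\Omega:=M_\rho$. Since $W(x)+\frac14|x|^2$ is bounded from below, a set with finite energy has finite second moment, and so it has a centred translate. It is therefore enough to consider centred sets.

The marginal of $\rho\in L^1(\R^d)$ in the direction $y\in\Sph^{d-1}$ is $P_y\rho(t):=\int_{\{x\cdot y=t\}}\rho\,d\mathcal H^{d-1}$. By Fubini's theorem,
\begin{equation}\label{slice}
\widehat{P_y\rho}(\tau)=(2\pi)^{(d-1)/2}\,\widehat\rho(\tau y),\qquad \tau\in\R,
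\end{equation}
and, if $\rho\in\mathcal D$,
\begin{equation}\label{variance}
(d+2)\int_\R t^2P_y\rho(t)\,dt=M_\rho y\cdot y.
\end{equation}

\subsection{Ellipsoids}
For $M\in\mathbb M_+$ we set
$$
E_M:=M^{1/2}B,\qquad u_M:=\chi_{E_M}/|E_M|,
$$
so that $|E_M|=|B|\sqrt{\det M}$. Every marginal of $\chi_B/|B|$ is equal to
$$
\sigma(t):=\begin{cases}
\frac2\pi(1-t^2)_+^{1/2}&\text{if }d=2,\\[2pt]
\frac34(1-t^2)_+&\text{if }d=3,
\end{cases}
$$
and $\int t^2\sigma\,dt=1/(d+2)$. Let $\sigma_r(t):=r^{-1}\sigma(t/r)$ for $r>0$. From $M^{1/2}z\cdot y=z\cdot M^{1/2}y$ we get
\begin{equation}\label{marg-ell}
P_yu_M=\sigma_r\qquad\text{with }r^2=My\cdot y.
\end{equation}
In particular $M_{u_M}=M$ by \eqref{variance}, and the Legendre ellipsoid of a centred set $\Omega$ is $E_{M_\Omega}$.

\begin{lemma}\label{lem:volume}
Every centred set $\Omega$ satisfies $|E_{M_\Omega}|\ge|\Omega|$.
\end{lemma}

\begin{proof}
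Let $\Omega':=M_\Omega^{-1/2}\Omega$, so that $M_{\Omega'}$ is the identity $I$, and choose $r$ with $|rB|=|\Omega'|$. The sets $\Omega'\setminus rB$ and $rB\setminus\Omega'$ have equal measure, with $|x|>r$ on the first and $|x|\le r$ on the second. Hence
$$
\frac d{d+2}|\Omega'|=\int_{\Omega'}|x|^2\,dx\ge\int_{rB}|x|^2\,dx=\frac d{d+2}\,r^2|\Omega'|.
$$
Thus $r\le1$, and $|\Omega|=r^d|E_{M_\Omega}|\le|E_{M_\Omega}|$.
\end{proof}

\subsection{The one-dimensional energy}
For a probability density $p$ on $\R$ with finite second moment we define
$$
J(p):=\begin{cases}
\displaystyle-\iint\log|s-t|\,p(s)p(t)\,ds\,dt&\text{if }d=2,\\[8pt]
\displaystyle\int p(t)^2\,dt&\text{if }d=3.
\end{cases}
$$
Since $\log|s-t|\le|s|+|t|$, this is a well-defined element of $(-\infty,+\infty]$.

\begin{lemma}\label{lem:1d}
If $(d+2)\int t^2p\,dt=r^2$ with $r>0$, then $J(p)\ge J(\sigma_r)$, with equality only if $p=\sigma_r$.
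\end{lemma}

\begin{proof}
We may assume that $J(p)<+\infty$ and, by scaling, that $r=1$. Then $q:=p-\sigma$ satisfies $\int q\,dt=\int t^2q\,dt=0$. Let $U:=-\log|\cdot|\ast\sigma$ if $d=2$, and $U:=\sigma$ if $d=3$. Expanding the quadratic form $J$ gives
$$
J(p)-J(\sigma)=J(q)+2\int Uq\,dt,
$$
where all integrals converge absolutely because $J(p)$ is finite and $\sigma$ is bounded. We claim that
\begin{itemize}
\item[(a)] $J(q)>0$ unless $q=0$;
\item[(b)] $U(t)\ge a-bt^2$ on $\R$ for some constants $a,b$, with equality on $[-1,1]$.
\end{itemize}
This suffices, since (b) yields $\int Uq\,dt=\int(U-a+bt^2)\,q\,dt=\int(U-a+bt^2)\,p\,dt\ge0$. For $d=3$ both claims are obvious, so let $d=2$.

For (a) we use Frullani's formula $-\log|t|=\int_0^\infty(e^{-\lambda t^2}-e^{-\lambda})\frac{d\lambda}{2\lambda}$. For fixed $t$ the integrand does not change sign, so Fubini's theorem applies and, as $\int q\,dt=0$,
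$$
J(q)=\int_0^\infty\bigg(\iint e^{-\lambda(s-t)^2}q(s)q(t)\,ds\,dt\bigg)\frac{d\lambda}{2\lambda}.
$$
The inner integral is positive for $q\ne0$, because Gaussians have positive Fourier transform.

For (b) we write $t=\frac12(w+w^{-1})$, where $w\in\mathbb C$ has modulus $1$ if $|t|\le1$, and $w=\pm e^{-v}$ with $v>0$ otherwise. Since $2w(t-\cos\phi)=(1-we^{i\phi})(1-we^{-i\phi})$, we have
$$
-\log|t-\cos\phi|=\log|2w|+2\sum_{k\ge1}\frac{\re (w^k)}k\cos k\phi\qquad\text{in }L^2(0,\pi).
$$
The substitution $s=\cos\phi$ turns $\sigma(s)\,ds$ into $\frac1\pi(1-\cos2\phi)\,d\phi$ on $(0,\pi)$. By orthogonality $U(t)=\log|2w|-\frac12\re (w^2)$, that is,
$$
U(t)+t^2-\log2-\tfrac12=\log|w|+\tfrac14\re(w^{-2}-w^2).
$$
The right-hand side is $0$ if $|t|\le1$, and $\frac12\sinh2v-v>0$ otherwise.
\end{proof}

\subsection{The potential}
We now express the repulsion in terms of marginals. Set $\gamma_2:=1$ and $\gamma_3:=\sqrt{\pi/2}$, and let $0\cdot\infty=0$.

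\begin{lemma}\label{lem:decomp}
There is a constant $c$, depending only on $W$, such that
\begin{equation}\label{decomp}
\mathcal W(\rho)=\frac{\gamma_d}{2\pi}\int_{\Sph^{d-1}}\Psi(y)J(P_y\rho)\,dy+c\qquad\text{for every }\rho\in\mathcal D.
\end{equation}
\end{lemma}

\begin{proof}
\textit{The three-dimensional case.} The distribution $\widehat W$ is homogeneous of degree $-2>-3$ on $\R^3$, so it has no part supported at the origin. Thus $W$ and $\widehat W$ both belong to $L^1+L^\infty$, and the identity $\mathcal W(\rho)=(2\pi)^{3/2}\int\widehat W|\widehat\rho|^2\,d\xi$ extends by density from Schwartz functions to $L^1\cap L^2$. Polar coordinates, \eqref{slice} and Plancherel's theorem on $\R$ give
$$
\mathcal W(\rho)=\frac{(2\pi)^{3/2}}2\int_{\Sph^2}\Psi(y)\int_\R|\widehat\rho(\tau y)|^2\,d\tau\,dy=\frac{\gamma_3}{2\pi}\int_{\Sph^2}\Psi(y)J(P_y\rho)\,dy.
$$

\textit{The two-dimensional case.} Let
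$$
V(x):=-\frac1{2\pi}\int_{\Sph^1}\Psi(y)\log|x\cdot y|\,dy,
$$
which is a multiple of $\log|x|$ plus a bounded function. Recall that the Fourier transform of $-\log|t|$ on $\R$ equals $\sqrt{\pi/2}\,|\tau|^{-1}$ away from $0$. If $\widehat\varphi\in C_c^\infty(\R^2\setminus\{0\})$, then by \eqref{slice} and by the evenness of $\Psi$
$$
\int V\varphi\,dx=\frac12\int_{\Sph^1}\Psi(y)\int_\R\frac{\widehat\varphi(\tau y)}{|\tau|}\,d\tau\,dy=\int\widehat W\widehat\varphi\,d\xi=\int W\varphi\,dx.
$$
So the Fourier transform of $W-V$ is supported at the origin, and $W-V$ is a polynomial. As it grows at most logarithmically, it is a constant $c$. We integrate $W(x-z)=V(x-z)+c$ against $\rho(x)\rho(z)$ and obtain \eqref{decomp} from Tonelli's theorem, which applies since $\Psi\ge0$ and $-\log|(x-z)\cdot y|\ge-|x|-|z|$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Reduction to ellipsoids}
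For $M\in\mathbb M_+$ let $F(M):=\I(u_M)$. The following comparison is the key point of the paper.

\begin{prop}\label{prop:comparison}
For every $\rho\in\mathcal D$ we have $\I(\rho)\ge F(M_\rho)$, with equality only if $\rho=u_{M_\rho}$.
\end{prop}

\begin{proof}
Let $u:=u_{M_\rho}$. By \eqref{variance}, \eqref{marg-ell} and Lemma~\ref{lem:1d}, $J(P_y\rho)\ge J(P_yu)$ for all $y$. Since $M_u=M_\rho$, the inequality follows from \eqref{split} and \eqref{decomp}.

If equality holds, then $P_y\rho=P_yu$ for a.e.\ $y\in G$. Using $d$ linearly independent such directions we see that $\rho$ has bounded support, so $\widehat\rho-\widehat u$ is real analytic. By \eqref{slice} it vanishes on the open cone generated by $G$, and hence everywhere.
\end{proof}

The function $F$ is explicit. We have $J(\sigma_r)=J(\sigma)-\log r$ if $d=2$, and $J(\sigma_r)=3/(5r)$ if $d=3$. Therefore \eqref{split}, \eqref{marg-ell} and \eqref{decomp} give
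\begin{equation}\label{F}
(d+2)F(M)=\tr M+g(M)+\text{const},\qquad g(M):=\frac{\gamma_d}{|B|}\int_{\Sph^{d-1}}\Psi(y)\,h(My\cdot y)\,dy,
\end{equation}
where $h(s):=-\log s$ if $d=2$, and $h(s):=2s^{-1/2}$ if $d=3$. In both cases $h'(s)=-s^{-d/2}$, so $h$ is strictly convex. Two different quadratic forms cannot agree on $G$, and so the smooth function $F$ is strictly convex on $\mathbb M_+$. Moreover, from $h(s)\ge-\log s$ and $My\cdot y\le\tr M$ we get
\begin{equation}\label{g-lower}
g(M)\ge-C\log\tr M
\end{equation}
with $C>0$ depending only on $W$. Hence $F(M)\to+\infty$ as $\tr M\to+\infty$. For $m>0$ the set
$$
\mathcal M_m:=\{M\in\mathbb M_+:\ |E_M|\ge m\}=\{M\in\mathbb M_+:\ \det M\ge m^2/|B|^2\}
$$
is closed in the space of symmetric matrices, and it is convex because $\log\det$ is concave. It follows that $F$ has exactly one minimiser on $\mathcal M_m$, which we denote by $M_m$.

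\begin{prop}\label{prop:reduction}
For every $m>0$ we have $\inf_{\mathcal A_m}\I=m^2F(M_m)$. If $|E_{M_m}|=m$, the minimisers are exactly the translates of $E_{M_m}$. If $|E_{M_m}|>m$, there is no minimiser.
\end{prop}

\begin{proof}
Let $E:=E_{M_m}$, and let $\Omega\in\mathcal A_m$ be centred. Lemma~\ref{lem:volume} says that $M_\Omega\in\mathcal M_m$, so by Proposition~\ref{prop:comparison}
$$
\I(\Omega)=m^2\,\I(\chi_\Omega/m)\ge m^2F(M_\Omega)\ge m^2F(M_m).
$$
Equality holds throughout if and only if $\chi_\Omega/m=u_{M_m}$, that is, if and only if $|E|=m$ and $\Omega=E$.

It remains to see that this lower bound is the infimum. Let $\theta:=m/|E|\le1$. We split $E$ into finitely many measurable pieces of diameter at most $1/n$, and select in each piece a subset carrying the fraction $\theta$ of its measure. The union $\Omega_n$ of these subsets belongs to $\mathcal A_m$. The functions $\chi_{\Omega_n\times\Omega_n}$ converge weakly$^*$ to $\theta^2$ in $L^\infty(E\times E)$, as one sees by testing with continuous functions. The integrand in \eqref{energy} is in $L^1(E\times E)$, and so $\I(\Omega_n)\to\theta^2\I(E)=m^2F(M_m)$.
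\end{proof}

\subsection{The non-degenerate case: Proof of Theorem~\ref{thm1}}\label{sec:nondeg}
By strict convexity $F$ has at most one minimiser on the whole of $\mathbb M_+$. We define
\begin{equation}\label{mstar}
m^*:=\begin{cases}
|E_{M^*}|&\text{if $F$ has a minimiser $M^*$ on $\mathbb M_+$},\\
0&\text{otherwise},
\end{cases}
\end{equation}
and proceed in three steps.\smallskip

\noindent\textbf{Step 1: The threshold is $m^*$.}
We claim that
\begin{equation}\label{volume}
|E_{M_m}|=\max\{m,m^*\}\qquad\text{for every }m>0.
\end{equation}
If $m\le m^*$, then $M^*\in\mathcal M_m$, and so $M_m=M^*$. Let $m>m^*$. If we had $|E_{M_m}|>m$, then $M_m$ would be a local minimiser of $F$ on $\mathbb M_+$, hence a global one by convexity. This would give $m^*=|E_{M_m}|>m$, a contradiction.

By \eqref{volume} and Proposition~\ref{prop:reduction}, there is no optimal set for $m<m^*$, while for $m\ge m^*$ the optimal sets are the translates of $E_{M_m}$.\smallskip

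\noindent\textbf{Step 2: The threshold is positive.}
Since $M_m+tI\in\mathcal M_m$ for $t\ge0$, the derivative of $t\mapsto F(M_m+tI)$ at $0$ is nonnegative. By \eqref{F} this means that
$$
d\ge\frac{\gamma_d}{|B|}\int_{\Sph^{d-1}}\frac{\Psi(y)}{(M_my\cdot y)^{d/2}}\,dy.
$$
On the other hand, integration in polar coordinates shows that, for $M\in\mathbb M_+$,
$$
\frac1d\int_{\Sph^{d-1}}\frac{dy}{(My\cdot y)^{d/2}}=|\{x:\ Mx\cdot x\le1\}|=\frac{|B|^2}{|E_M|}.
$$
Hence $|E_{M_m}|\ge\gamma_d|B|\min\Psi$ for every $m>0$. Letting $m\to0$ in \eqref{volume}, we find
\begin{equation}\label{mstar-lower}
m^*\ge\gamma_d|B|\min_{\Sph^{d-1}}\Psi,
\end{equation}
and the right-hand side is positive by hypothesis.\smallskip

\noindent\textbf{Step 3: The limit of large mass.}
For $m>m^*$ define $r$ by $|rB|=m$, and write $M_m=r^2N$. Then $\det N=1$ by \eqref{volume}. In both dimensions $g(r^2I)-g(r^2N)=r^{2-d}(g(I)-g(N))$. So the inequality $F(M_m)\le F(r^2I)$, together with \eqref{F} and \eqref{g-lower}, gives
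$$
\tr N\le d+r^{-d}\big(g(I)-g(N)\big)\le d+r^{-d}\big(g(I)+C\tr N\big).
$$
Therefore $\limsup_{m\to+\infty}\tr N\le d$. As $\det N=1$, the eigenvalues $\nu_i$ of $N$ satisfy
$$
\sum_{i=1}^d(\nu_i-1-\log\nu_i)=\tr N-d.
$$
Each term of the sum is nonnegative, so each tends to $0$, which forces $\nu_i\to1$. The semi-axes of $E_{M_m}$ are $r\sqrt{\nu_i}$, and thus their ratios tend to $1$.\qed

\subsection{The degenerate case: Proof of Theorem~\ref{thm2}}
Strict positivity of $\Psi$ entered only in the last line of Step~2. Steps~1 and~3 hold for $\Psi\ge0$, and the two alternatives in the statement are the cases $m^*>0$ and $m^*=0$ of \eqref{mstar}.\qed

\section{Further results}\label{sec:further}

In \cite{CMS} the critical mass is described through the minimisation of $\I$ on the class $\mathcal P(\R^d)$ of probability measures. We first recover this description from Proposition~\ref{prop:comparison}.

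\begin{remark}[The problem on measures]
We have $\inf_{\mathcal P(\R^d)}\I=\inf_{\mathbb M_+}F$. To see this, let $K:=W+\frac12|\cdot|^2$, let $\mu\in\mathcal P(\R^d)$ have finite energy and barycentre $0$, and let $\eta_\varepsilon$ be standard radial mollifiers. Then $\mu\ast\eta_\varepsilon\in\mathcal D$, and
$$
\inf_{\mathbb M_+}F\le\I(\mu\ast\eta_\varepsilon)=\iint K_\varepsilon(x-z)\,d\mu(x)\,d\mu(z),\qquad K_\varepsilon:=K\ast\eta_\varepsilon\ast\eta_\varepsilon.
$$
We have $K_\varepsilon\to K$ away from $0$, and $\mu\otimes\mu$ does not charge the diagonal. The bounds on $\kappa$ and the superharmonicity of the isotropic Coulomb kernel give $|K_\varepsilon|\le C'(1+|K|)$ for $\varepsilon\le1$. By dominated convergence $\I(\mu)\ge\inf F$. The opposite inequality between the infima is trivial.

Consequently $u_M$ minimises $\I$ on $\mathcal P(\R^d)$ if and only if $M$ minimises $F$ on $\mathbb M_+$. In other words, $m^*>0$ exactly when the problem on measures is solved by the uniform distribution on a $d$-dimensional ellipsoid, and then $m^*$ is the volume of that ellipsoid.
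\end{remark}

\begin{remark}[Bounds on the critical mass]
Estimate \eqref{mstar-lower} complements the upper bound proved in \cite[Section~4]{CMS}. Together they read
$$
\min_{\Sph^{d-1}}\Psi\le\frac{m^*}{\gamma_d|B|}\le\frac1{\mathcal H^{d-1}(\Sph^{d-1})}\int_{\Sph^{d-1}}\Psi(y)\,dy.
$$
For $W=-\log|x|$ in the plane and for $W=|x|^{-1}$ in space one has $\gamma_d\Psi\equiv1$. Both bounds are then attained, and we obtain the value $m^*=|B|$ found in \cite{BCT}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCT} A.~Burchard, R.~Choksi, I.~Topaloglu,
Nonlocal shape optimization via interactions of attractive and repulsive potentials,
\emph{Indiana Univ. Math. J.} \textbf{67} (2018), 375--395.

\bibitem{CS2} J.A.~Carrillo, R.~Shu,
Global minimizers of a large class of anisotropic attractive-repulsive interaction energies in 2D,
\emph{Comm. Pure Appl. Math.} \textbf{77} (2024); arXiv:2202.09237.

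\bibitem{CS3} J.A.~Carrillo, R.~Shu,
Minimizers of 3D anisotropic interaction energies,
\emph{Adv. Calc. Var.} \textbf{17} (2024); arXiv:2206.14054.

\bibitem{CMS} R.~Cristoferi, M.G.~Mora, L.~Scardia,
Shape optimisation for nonlocal anisotropic energies,
\emph{Comm. Partial Differential Equations} \textbf{49} (2024), 780--804; arXiv:2401.14485.

\bibitem{FMMRSV} R.L.~Frank, J.~Mateu, M.G.~Mora, L.~Rondi, L.~Scardia, J.~Verdera,
Explicit minimisers for anisotropic Riesz energies, arXiv:2504.11644.

\bibitem{HL} J.L.~Hodges, Jr., E.L.~Lehmann,
The efficiency of some nonparametric competitors of the $t$-test,
\emph{Ann. Math. Statist.} \textbf{27} (1956), 324--335.

\bibitem{MMRSV} J.~Mateu, M.G.~Mora, L.~Rondi, L.~Scardia, J.~Verdera,
Explicit minimisers for anisotropic Coulomb energies in 3D,
\emph{Adv. Math.} \textbf{434} (2023); arXiv:2210.06797.

\bibitem{MP} V.D.~Milman, A.~Pajor,
Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space,
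in \emph{Geometric Aspects of Functional Analysis (1987--88)}, Lecture Notes in Math. 1376, Springer, 1989, 64--104.

\bibitem{Mora} M.G.~Mora,
Nonlocal anisotropic interactions of Coulomb type, arXiv:2305.14474.

\bibitem{ST} E.B.~Saff, V.~Totik,
\emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\end{thebibliography}

\end{document}
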